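\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dv}{div}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\op}{\mathbf{op}^{\Upsilon}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title[Local rational smoothness]{Local rational smoothness and singular loci of orbit closures for Dynkin quivers}
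\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\overline{\cO}$ be the closure of an orbit of representations of a quiver of type $A$, $D$ or $E$. Caldero and Schiffler showed that $\overline{\cO}$ is smooth if it is rationally smooth everywhere. We prove that $\overline{\cO}$ is smooth at a point as soon as its intersection cohomology stalk at this one point has dimension one. In particular the smooth locus equals the rationally smooth locus, it can be read from the canonical basis, and it does not depend on the ground field. This is the counterpart for quivers of Peterson's theorem on simply laced Schubert varieties. It fails for every connected quiver which is not of Dynkin type.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cQ$ be a quiver of type $A_n$, $D_n$ or $E_n$ and let $\bd\in\mathbb{N}^n$. Over an algebraically closed field $\F$, the group $G_\bd=\prod_i GL_{d_i}(\F)$ has finitely many orbits in the space $E_\bd=\bigoplus_{i\to j}\Hom_\F(\F^{d_i},\F^{d_j})$ of representations of dimension $\bd$. B\'edard and Schiffler \cite{BS} in type $A$, and Caldero and Schiffler \cite{CS} in all types, proved that an orbit closure $\overline{\cO}$ which is rationally smooth at all of its points is a linear subspace of $E_\bd$. Since $\overline{\cO}$ is a cone, this is a statement about one of its points, the origin. Here we treat all points. We show that \emph{$\overline{\cO}$ is smooth at a point $x$ if and only if it is rationally smooth at $x$, if and only if its intersection cohomology stalk at $x$ is one-dimensional}, see Theorem \ref{main}. We also show that the equality of the smooth and rationally smooth loci characterizes Dynkin quivers, see Theorem \ref{sharp}.

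For Schubert varieties, the equality of the two loci is due to Deodhar \cite{Deo} in type $A$ and to Peterson in the simply laced types, see \cite{CK}. Orbit closures of type $A$ have the same singularities as Schubert varieties of type $A$ \cite{BZ1}. So in that type the equivalences above follow from Deodhar's theorem and the monotonicity of Kazhdan--Lusztig polynomials \cite{BM}; local rational smoothness in type $A$ was also studied by Schiffler \cite{Sch}. In type $D$ the singularities are those of $GL_a\times GL_b$-orbit closures in flag varieties \cite{BZ1,KR}. For these, McGovern \cite{McG} proved the global equivalence, and Woo and Wyser \cite{WW} treated the local question for a class which reduces to Schubert varieties. The tangent spaces in type $D$ were computed by Bobi\'nski and Zwara \cite{BZ2}. In type $E$ no such model is available. The closest general result is Zwara's theorem \cite{Z1} that orbit closures are regular in codimension two, which we use. To our knowledge, Theorem \ref{main} is new in types $D$ and $E$.

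By work of Lusztig \cite{Lus}, the stalks in question are given by the coefficients of the canonical basis in a PBW-basis adapted to $\cQ$. Thus a single coefficient decides whether $\overline{\cO}$ is smooth along a given orbit. We also obtain a description of the singular locus by a weighted count of short exact sequences, in the manner of Carrell and Peterson \cite{Car}.

Section 2 collects the notations and the results we quote. Section 3 is algebraic. It contains the counting criterion, and a construction of linear subspaces in the set of extensions of two indecomposable modules with prescribed middle term. Section 4 is geometric. We first settle the transversal slices at a sum of two indecomposable modules. We then show that, under our hypotheses, a slice is a vector bundle over a slice with one summand less. Looking at fixed points of subtori is an idea of Brion \cite{Bri}, and a reduction to two summands occurs, in codimension two and by other means, in \cite{Z1}. Section 5 contains the main theorem and its consequences.

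Let us say where the difficulty lies. At the origin the torus weights of the slice have multiplicity one, so the fixed loci of the subtori of codimension one are lines or points. At a general orbit these loci are cones in spaces $\Ext^1(U,V)$, which have dimension up to $6$ in type $E_8$. The torus acts on them by scalars and gives no further information. One has to rule out, for instance, the cone over a smooth quadric of odd dimension, which is rationally smooth and singular. Such a cone does occur for the Kronecker quiver. In the Dynkin case we exclude it by means of the inequality $(\alpha,\beta)\le 1$ for distinct roots.

\section{Notations and recollections}

Up to Theorem \ref{main}, $\F$ is an algebraic closure of a finite field, and $\ell$ is a prime invertible in $\F$. Other fields are dealt with in Corollary \ref{fields}. Varieties are reduced but may be reducible.

\subsection{Quiver modules}
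For $\cQ$-modules $X,Y$, the usual linear map
\[
d_{X,Y}:\bigoplus_i\Hom_\F(X_i,Y_i)\longrightarrow\bigoplus_{i\to j}\Hom_\F(X_i,Y_j)
\]
has kernel $\Hom(X,Y)$ and cokernel $\Ext^1(X,Y)$. We write $[X,Y]$ and $[X,Y]^1$ for their dimensions. The orbit $\cO_X$ has codimension $[X,X]^1$ in $E_\bd$, and its stabilizers are connected.

The indecomposable modules correspond to the positive roots and have endomorphism ring $\F$. We number them $\be_1,\dots,\be_\nu$ so that
\begin{equation}\label{order}
\Hom(\be_t,\be_s)=0\ \text{ for } s<t,\qquad \Ext^1(\be_s,\be_t)=0\ \text{ for } s\le t.
\end{equation}
A decomposition $N=N_1\oplus\dots\oplus N_r$ into indecomposables is \emph{ordered} if the numbers of the $N_a$ increase weakly with $a$. For non-isomorphic indecomposables $X,Y$ we have
\begin{equation}\label{roots}
[X,Y]-[X,Y]^1+[Y,X]-[Y,X]^1\le 1\qquad\text{and}\qquad [X,Y]^1\le 6.
\end{equation}
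The first expression is the scalar product of two distinct roots. By Auslander--Reiten theory the second is zero or a coordinate of a root, see \cite[Lemma 2.1]{BZ2}.

As in \cite{CS}, for $\bc\in\mathbb{N}^\nu$ we let $\cO_\bc$ be the orbit of $\be(\bc)=\bigoplus_t\be_t^{c_t}$ and $d(\bc)$ its dimension. We write $\bc'\preceq\bc$ if $\cO_{\bc'}\subset\overline{\cO}_\bc$. This order does not depend on the field.

An \emph{elementary operation} $\Upsilon$ consists of indices $s<t$ and of the isomorphism class of a module $M$ occurring in a non-split sequence $0\to\be_s\to M\to\be_t\to0$. Let $\op\in\mathbb{Z}^\nu$ be the multiplicity vector of $M$ minus that of $\be_s\oplus\be_t$. Over $\F_q$, the number of lines in $\Ext^1(\be_t,\be_s)$ with middle term $M$ is a polynomial in $q$. Its value at $q=1$ is denoted by $e^\Upsilon$.

\subsection{Local intersection cohomology}
For an equidimensional variety $X$, let $K_X$ be the intersection cohomology complex with coefficients in $\Ql$, shifted so that it is the constant sheaf in degree $0$ on the smooth locus $X_\reg$. Put
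\[
\mu(X,x)=\sum_j\dim\cH^j(K_X)_x .
\]
Each irreducible component through $x$ contributes to $\cH^0(K_X)_x$, so $\mu(X,x)$ is at least the number of these components. The complex $K_X$ is compatible with smooth pull-back. The variety $X$ is \emph{rationally smooth at $x$} if $\mu(X,\cdot)=1$ in a neighbourhood of $x$.

For $\bc'\preceq\bc$, let $\zeta^\bc_{\bc'}\in\mathbb{Z}[v^{-1}]$ be the coefficient of the PBW-element indexed by $\bc'$ in the canonical basis element indexed by $\bc$. Set $u=v^2$ and $P^\bc_{\bc'}=v^{d(\bc)-d(\bc')}\zeta^\bc_{\bc'}$. Let $\Omega^\bc_{\bc'}\in\mathbb{Z}[u,u^{-1}]$ be the corresponding coefficient of the bar involution in the PBW-basis, multiplied by the same power of $v$. The next theorem is due to Lusztig \cite[\S\S9--10]{Lus}, see \cite[\S2.6]{CS}.

\begin{theorem}\label{lusztig}
Let $\bc'\preceq\bc$, $X=\overline{\cO}_\bc$ and $x\in\cO_{\bc'}$. Then $\cH^j(K_X)_x=0$ for odd $j$, and $P^\bc_{\bc'}=\sum_a\dim\cH^{2a}(K_X)_x\,u^a$. If $\bc'\ne\bc$, then $2\deg P^\bc_{\bc'}<d(\bc)-d(\bc')$. Moreover $\Omega^{\bc'}_{\bc'}=1$ and
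\begin{equation}\label{KL}
P^\bc_{\bc'}(u)=\sum_{\bc'\preceq\bc''\preceq\bc}\Omega^{\bc''}_{\bc'}(u)\,u^{d(\bc)-d(\bc'')}\,P^\bc_{\bc''}(u^{-1}).
\end{equation}
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.3]{CS}}]\label{derivative}
Let $\bc'\prec\bc''$. Then $\Omega^{\bc''}_{\bc'}(1)=0$. The derivative of $\Omega^{\bc''}_{\bc'}$ with respect to $u$ at $u=1$ is $-c'_sc'_te^\Upsilon$ if $\bc''=\bc'+\op$ for an elementary operation $\Upsilon$ with indices $s,t$. It is zero if there is no such operation.
\end{theorem}

\subsection{Three geometric results}

\begin{theorem}[{\cite[Corollary 1.4]{Z1}}]\label{zwara}
The singular locus of $\overline{\cO}_\bc$ has codimension at least $3$ in $\overline{\cO}_\bc$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1]{DW}}]\label{semi}
The $G_\bd$-semi-invariant polynomials on $E_\bd$ are spanned by the semi-invariants $Y\mapsto\det d_{X,Y}$, where $X$ runs over the modules for which $d_{X,Y}$ is a square matrix.
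\end{theorem}

\begin{theorem}[\cite{Spr,Bra}]\label{contraction}
Let $\mathbb{G}_m$ act linearly on $W_0\oplus W_1$, trivially on $W_0$ and with positive weights on $W_1$. Let $S$ be an irreducible closed stable subvariety, $i:B=S\cap W_0\to S$ the inclusion and $\pi:S\to B$ the projection. Then $\pi_*K_S\simeq i^*K_S$ and $\pi_!K_S\simeq i^!K_S$, and $i^*K_S$ is a direct sum of shifts of simple perverse sheaves.
\end{theorem}

We shall also use that $K_S$ is pure of weight $0$ over a finite field of definition, and that cohomology with compact support does not increase weights \cite[\S5]{BBD}.

\subsection{Transversal slices}\label{secslices}
The following construction is standard, compare \cite{Bon}. Let $N=N_1\oplus\dots\oplus N_r\in E_\bd$ be an ordered decomposition. Choose a complement $W_{ab}$ to the image of $d_{N_a,N_b}$. Then $W_{ab}\simeq\Ext^1(N_a,N_b)$ vanishes unless $a>b$. Put
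\[
W=\bigoplus_{a>b}W_{ab}\subset E_\bd,\qquad N_w=N+w\quad(w\in W).
\]
The torus $T=\mathbb{G}_m^r\subset\mathrm{Aut}(N)$ acts on $W_{ab}$ by $t_bt_a^{-1}$. The one-parameter subgroup $t_a=t^{-a}$ has positive weights on $W$, so every non-empty closed $T$-stable subset of $W$ contains $0$.

\begin{definition}
A \emph{stratum} of $W$ is a non-empty set $\{w\in W\mid N_w\in\cO\}$, where $\cO$ is an orbit. A \emph{slice} in $W$ is the closure of a stratum.
\end{definition}

Strata are $T$-stable and finite in number. Hence an irreducible closed union of strata is a slice.

\begin{lemma}\label{slice}
The map $\varphi:G_\bd\times W\to E_\bd$, $(g,w)\mapsto g\cdot N_w$, is smooth. If $N\in\overline{\cO}_M$, then $S=\{w\mid N_w\in\overline{\cO}_M\}$ is the slice attached to $\cO_M$, and the following hold.
\begin{itemize}
\item[(i)] $S$ is equidimensional, of dimension $\dim\cO_M-\dim\cO_N$ and of codimension $[M,M]^1$ in $W$.
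\item[(ii)] For $w\in S$ we have $\mu(S,w)=\mu(\overline{\cO}_M,N_w)$, and $S$ is smooth at $w$ if and only if $\overline{\cO}_M$ is smooth at $N_w$.
\item[(iii)] The sheaves $\cH^j(K_S)$ are constant on each stratum.
\item[(iv)] If $w\neq0$, then $\dim\cO_{N_w}>\dim\cO_N$.
\item[(v)] If $\mu(S,0)=1$, then $S$ is irreducible. If $S$ is smooth at $0$, then $S$ is smooth.
\end{itemize}
\end{lemma}

\begin{proof}
The differential of $\varphi$ at $(1,0)$ is onto. The set of $w$ at which it is not onto is closed and $T$-stable, hence empty. So $\varphi$ is smooth, and in particular open. Since $\varphi^{-1}(\overline{\cO}_M)=G_\bd\times S$, the stratum of $\cO_M$ is dense in $S$, and (i) and (ii) follow. Equivariant local systems on an orbit are constant, which gives (iii). By (i) the stratum of $\cO_N$ is finite, so it is $\{0\}$. As $N\in\overline{\cO}_{N_w}$, we get (iv). For (v), note that the irreducible components and the singular locus of $S$ are closed and $T$-stable.
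\end{proof}

\section{The algebraic part}

\subsection{A counting criterion}
For $\bc'\prec\bc$, define
\[
\chi(\bc',\bc)=\sum_\Upsilon c'_s\,c'_t\,e^\Upsilon ,
\]
where $\Upsilon$ runs over the elementary operations whose indices $s,t$ satisfy $c'_sc'_t\ne0$ and for which $\bc'+\op\preceq\bc$. It is shown in \cite{BS,CS} that $\chi(\bc',\bc)=d(\bc)-d(\bc')$ when $\overline{\cO}_\bc$ is rationally smooth. The argument of Carrell and Peterson \cite{Car} gives a converse.

\begin{proposition}\label{count}
Let $\bc'\prec\bc$, and suppose that $P^\bc_{\bc''}=1$ whenever $\bc'\prec\bc''\preceq\bc$. Then $\chi(\bc',\bc)\ge d(\bc)-d(\bc')$, with equality if and only if $P^\bc_{\bc'}=1$.
\end{proposition}

\begin{proof}
Write $m=d(\bc)-d(\bc')$ and $P=P^\bc_{\bc'}=\sum_a p_au^a$. Equation \eqref{KL} reads
\[
P(u)-u^mP(u^{-1})=\sum_{\bc'\prec\bc''\preceq\bc}\Omega^{\bc''}_{\bc'}(u)\,u^{d(\bc)-d(\bc'')}.
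\]
Differentiating at $u=1$ and using Theorem \ref{derivative}, we get $\chi(\bc',\bc)=\sum_a(m-2a)p_a$. Now $p_0\geq1$, all $p_a$ are non-negative, and $m-2a>0$ whenever $p_a\ne0$.
\end{proof}

\subsection{Extensions of two indecomposable modules}\label{secext}
Let $U,V$ be indecomposable with $H=\Ext^1(U,V)\ne0$. Then $N=V\oplus U$ is an ordered decomposition, we may identify $W$ with $H$, and $N_\eta$ is the middle term of the extension $\eta\in H$. The slices in $H$ are cones. For a module $X$, pull-back and push-out give maps
\begin{align*}
\eta_X&:\Hom(X,U)\to\Ext^1(X,V), & \phi&\mapsto\eta\phi,\\
\eta^X&:\Hom(V,X)\to\Ext^1(U,X), & \psi&\mapsto\psi\eta,
\end{align*}
which depend linearly on $\eta$. Their ranks are $[X,N]-[X,N_\eta]$ and $[N,X]-[N_\eta,X]$, so they are constant on strata.

Recall that, at a matrix $\alpha$ of rank $k$, the scheme defined by the minors of size $k+1$ has tangent space
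\begin{equation}\label{tangent}
\{\beta\mid\beta(\ker\alpha)\subset\im\alpha\}.
\end{equation}
For its use in the study of orbit closures, see \cite{Z1,RZ}.

\begin{proposition}\label{linear}
Let $S\subset H$ be an irreducible slice with linear span $L$. Suppose that $S\ne L$ and $\dim H-\dim L\le1$. For every $\xi$ in the dense stratum of $S$ there is an integer $k\ge1$ such that:
\begin{itemize}
\item[(i)] some determinant of size $k+1$, whose entries are linear forms, vanishes on $S$ but not on $L$;
\item[(ii)] $S$ contains a linear subspace of dimension at least $k+1$ passing through $\xi$.
\end{itemize}
\end{proposition}

\begin{proof}
Represent $\xi\neq 0$ by a sequence $0\to V\xrightarrow{f}M\xrightarrow{g}U\to0$. Fix an ordered decomposition $M=\bigoplus_i M_i$, and let $f_i:V\to M_i$ and $g_i:M_i\to U$ be the components of $f$ and $g$. From \eqref{order} and $\xi\ne0$ we get
\begin{equation}\label{vanish}
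\Ext^1(M,U)=0,\qquad\Ext^1(V,M)=0,\qquad\Hom(M,V)=0.
\end{equation}
The map $H\to\Ext^1(M,V)$, $\eta\mapsto\eta g$, is onto with kernel $\F\xi$, because $\Ext^1(V,V)=0$ and $\End(V)=\F$. By \eqref{vanish}, the map
\[
\rho:H\to\Ext^1(M,M)=\bigoplus_{i>j}\Ext^1(M_i,M_j),\qquad\eta\mapsto f\eta g=(f_j\eta g_i)_{i,j},
\]
is onto as well. So $\dim\ker\rho=\dim S$ by Lemma \ref{slice} (i).

Call a pair $(i,j)$ \emph{critical}, with source $i$ and target $j$, if $f_j\eta g_i\ne0$ for some $\eta\in L$. Critical pairs exist, since $\dim L>\dim\ker\rho$.

\emph{Step 1: local equations of $S$.} Let $R$ be the closed subscheme of $L$ defined by the conditions
\[
\rk\eta_{M_i}\le\rk\xi_{M_i}\qquad\text{for all sources $i$ of critical pairs.}
\]
It contains $S$. Let $\eta\in T_\xi R\subset L$. If $i$ is not a source, then $f\eta g_i=0$ by definition. If $i$ is a source, then $g_i\in\ker\xi_{M_i}$, so $\eta g_i\in\im\xi_{M_i}$ by \eqref{tangent}, and $f\eta g_i=0$ because $f\xi=0$. Thus $T_\xi S\subset T_\xi R\subset\ker\rho$. By dimension, these three spaces are equal and $R$ is smooth at $\xi$. Hence $\ker\rho\subset L$, and $S$ is the only irreducible component of $R$ through $\xi$.

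\emph{Step 2: choice of a summand.} Let $b$ be the smallest target and $a$ the largest source. Every critical pair satisfies $b\le j<i\le a$. So $\rho(L)$ has zero components in $\Ext^1(M_b,M)$ and in $\Ext^1(M,M_a)$. These two summands of $\Ext^1(M,M)$ intersect in $\Ext^1(M_b,M_a)=0$. Since $\rho$ is onto,
\[
[M_b,M]^1+[M,M_a]^1\le\dim H-\dim L\le1 .
\]
One of the two terms is therefore zero. Passing to dual modules over the opposite quiver exchanges them and does not affect the statement. So we may assume that $\Ext^1(M_b,M)=0$. Put $k=\rk\xi^{M_b}$.

\emph{Step 3: proof of (i).} The minors of size $k+1$ of $\eta^{M_b}$ vanish on $S$. Suppose that they all vanish on $L$. As $f_b\in\ker\xi^{M_b}$, formula \eqref{tangent} gives $f_b\eta\in\im\xi^{M_b}$ for all $\eta\in L$. Then $f_b\eta g=0$, because $\xi g=0$. This is impossible, since $b$ is a target. This proves (i), and $k\ge1$ because $S$ spans $L$.

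\emph{Step 4: proof of (ii).} Let
\[
\Lambda=\{\eta\in H\mid\eta g_i=0\text{ for all }i\ne b\}.
\]
This subspace contains $\xi$ and has dimension $1+[M_b,V]^1$. By \eqref{vanish}, $M_b\not\simeq V$, and the first inequality of \eqref{roots} becomes $[V,M_b]-[M_b,V]^1\le1$. Also $[V,M_b]\ge k+1$, since $0\neq f_b\in\ker\xi^{M_b}$. Hence $\dim\Lambda\ge k+1$.

As $\Ext^1(M_b,M)=0$, we have $\Lambda\subset\ker\rho\subset L$. Let $(i,j)$ be a critical pair. Then $M_i$ comes strictly after $M_j$ in the numbering \eqref{order}, and $j\geq b$. So $\Hom(M_i,M_b)=0$, and
\[
\ker\xi_{M_i}=g\circ\Hom(M_i,M)=\sum_{h\ne b}g_h\circ\Hom(M_i,M_h).
\]
This space is killed by $\eta_{M_i}$ for every $\eta\in\Lambda$. Therefore $\Lambda\subset R$, and $\Lambda\subset S$ by Step 1.
\end{proof}

\section{The geometric part}

\subsection{Slices at a sum of two indecomposable modules}
We keep the notations of \S\ref{secext}. The last assumption of the next proposition will be supplied by an induction.

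\begin{proposition}\label{two}
Let $S\subset H=\Ext^1(U,V)$ be a slice with $\mu(S,0)=1$. Assume that $S$ is smooth at each point $\xi\ne0$ with $\mu(S,\xi)=1$. Then $S$ is a linear subspace of $H$.
\end{proposition}

\begin{proof}
The cone $S$ is irreducible. Suppose that it differs from its span $L$, so that it is singular at $0$. Let $Z=\PP(S)$, and put $e=\dim Z$, $\delta=\deg Z\geq 2$ and $\gamma=\dim H-\dim L$. By Theorem \ref{zwara} and Lemma \ref{slice}, we have $e\ge2$, and the singular locus of $Z$ has dimension at most $e-3$. By \eqref{roots}, we have $e+2+\gamma\le\dim H\le6$. This leaves three cases:
\[
(e,\gamma)=(2,2);\qquad(e,\gamma)=(4,0);\qquad e\in\{2,3\}\text{ and }\gamma\le1 .
\]

Since the singular locus of $S$ has codimension at least $3$, the cosupport condition for $K_S$ gives $H^2(S_\reg,\Ql)=H^2(S,K_S)$. By Theorem \ref{contraction}, this group is $\cH^2(K_S)_0=0$. The Gysin sequence of the $\mathbb{G}_m$-bundle $S_\reg\to Z_\reg$ then shows that
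\begin{equation}\label{H2}
H^2(Z_\reg,\Ql)\text{ is spanned by the hyperplane class }h.
\end{equation}

\emph{Case 1: $(e,\gamma)=(2,2)$.} Here $Z$ is a smooth surface in $\PP(L)=\PP^3$. Its second Betti number is $\delta^3-4\delta^2+6\delta-2$, which is at least $2$ for $\delta\geq2$. This contradicts \eqref{H2}.

\emph{Case 2: $(e,\gamma)=(4,0)$.} Here $Z$ is a hypersurface in $\PP(H)=\PP^5$, so the orbit closure which defines $S$ is a hypersurface in $E_\bd$. Its reduced equation is a semi-invariant. As $E_\bd$ has a dense orbit, semi-invariants of the same weight are proportional. By Theorem \ref{semi}, we may take this equation to be $Y\mapsto\det d_{X,Y}$ for some module $X$.

The matrix $d_{X,N_\eta}$ is block triangular, with diagonal blocks $d_{X,V}$ and $d_{X,U}$, and it is invertible for general $\eta$. So $d_{X,V}$ is injective, $d_{X,U}$ is surjective, and $\det d_{X,N_\eta}$ is a non-zero constant multiple of $\det\eta_X$. Since $\varphi$ is smooth, $\det\eta_X$ is a reduced equation of $Z$. In particular $\eta_X$ has size $\delta$, and it has corank one at the points of $Z_\reg$. Its cokernel is thus a line bundle $\cL$ on $Z_\reg$.

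A general $\PP^3\subset\PP^5$ cuts $Z$ in a smooth surface $\Sigma\subset Z_\reg$, and we have an exact sequence
\[
0\to\cO_{\PP^3}(-1)^\delta\to\cO_{\PP^3}^\delta\to\cL|_\Sigma\to0 .
\]
It gives, for all integers $m$,
\[
\chi(\Sigma,\cL(m))=\delta\binom{m+2}{2}=\frac\delta2\Bigl(m+\frac32\Bigr)^2-\frac\delta8 .
\]
On the other hand $c_1(\cL)=th$ by \eqref{H2}, where $t\in\mathbb{Q}$, as one sees by intersecting with a curve. The canonical class of $\Sigma$ is $(\delta-4)h$, and $\chi(\cO_\Sigma)=1+\binom{\delta-1}{3}$. So the Riemann--Roch theorem gives
\[
\chi(\Sigma,\cL(m))=\frac\delta2\Bigl(m+t-\frac{\delta-4}{2}\Bigr)^2+\frac{\delta(\delta^2-4)}{24}.
\]
Comparing the minima of these two quadratic polynomials, we find $\delta^2=1$, a contradiction.

\emph{Case 3: $e\in\{2,3\}$ and $\gamma\le1$.} By Proposition \ref{linear}, there is a line in $Z$ through each point of a dense open subset.

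We claim that $Z_\reg$ contains a complete line. Otherwise $e=3$ and each of these lines meets the singular locus of $Z$, which is finite. As $Z$ is irreducible, it is then a cone with vertex at a singular point $[\xi_0]$. So $S$ is stable under translation by $\xi_0$, and $\mu(S,\xi_0)=\mu(S,0)=1$. By assumption $S$ is smooth at $\xi_0$. This contradiction proves the claim.

Let $D$ be a prime divisor of $Z$. By \eqref{H2}, its class on $Z_\reg$ is $th$ for some scalar $t$. Restricting to the line just found, we see that $t\in\mathbb{Z}$. Restricting to a general linear section of dimension one, which lies in $Z_\reg$, we get $\deg D=t\delta$. Hence
\begin{equation}\label{divisible}
\text{the degree of every prime divisor of $Z$ is a multiple of $\delta$.}
\end{equation}
In particular, the divisor on $Z$ of a non-zero linear form on $L$ is prime.

Let $k$ be given by Proposition \ref{linear}. If $k\geq2$, then $Z$ contains a plane. For $e=2$ this plane is $Z$, and for $e=3$ it is a divisor of degree one. Both are impossible, as $\delta\ge2$.

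So $k=1$. There are linear forms $x_1,\dots,x_4$ on $L$ such that $x_1x_4-x_2x_3$ vanishes on $S$ but not on $L$. None of them is zero, since $S$ is irreducible and spans $L$. The equality $\dv x_1+\dv x_4=\dv x_2+\dv x_3$ involves prime divisors only. After exchanging $x_2$ and $x_3$ if necessary, we have $\dv x_1=\dv x_2$. Then $x_2/x_1$ is regular on the normalization of $Z$, so it is a constant $\lambda$. It follows that $x_2=\lambda x_1$ and $x_4=\lambda x_3$ on $S$, hence on $L$. So $x_1x_4-x_2x_3$ vanishes on $L$, which is the final contradiction.
\end{proof}

\subsection{Removing a summand}
We return to the notations of \S\ref{secslices}, with $r\ge2$. Let $W_0$ be either the sum of the $W_{ab}$ with $a\ne r$, or the sum of the $W_{ab}$ with $b\ne1$. Let $W_1$ be the sum of the remaining $W_{ab}$. In both cases a one-parameter subgroup of $T$ acts trivially on $W_0$ and by scalar multiplication on $W_1$. Moreover, $W_0$ is the space attached in \S\ref{secslices} to the module $N'$ obtained from $N$ by omitting $N_r$, respectively $N_1$.

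\begin{proposition}\label{bundle}
Let $S\subset W$ be a slice with $\mu(S,0)=1$, and let $B=S\cap W_0$.
\begin{itemize}
\item[(i)] $B$ is an irreducible slice in $W_0$, and $\mu(B,w)=\mu(S,w)$ for all $w\in B$.
\item[(ii)] If $B$ is smooth and $S$ is smooth at one point of $B$, then $S$ is a vector subbundle of $B\times W_1$. In particular $S$ is smooth.
\end{itemize}
\end{proposition}

\begin{proof}
We use the maps $i$ and $\pi$ of Theorem \ref{contraction}.

(i) The variety $B=\pi(S)$ is irreducible. For $w\in W_0$, the module $N_w$ is the direct sum of $N'_w$ and the omitted summand. So $B$ is a union of strata of $W_0$, hence a slice.

By Theorem \ref{contraction}, $i^*K_S$ is a direct sum of shifted intersection complexes $IC(Y,\mathcal{F})$, with $Y\subset B$ irreducible and $\mathcal{F}$ an irreducible local system. The connected group $T$ permutes the finitely many supports $Y$. So each of them is $T$-stable and contains $0$. On a dense open subset of $Y$ contained in one stratum, $\mathcal{F}$ is a direct summand of some $\cH^j(K_S)$. It is therefore constant by Lemma \ref{slice} (iii). Thus every summand has a non-zero stalk at $0$, and since $\mu(S,0)=1$ there is only one summand. Finally $i^*K_S$ has no cohomology in negative degrees, and $\cH^0(i^*K_S)$ has support $B$. Hence $i^*K_S\simeq K_B$.

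(ii) Put $m=\dim S-\dim B$. We first show that every fibre $F$ of $\pi$ has dimension $m$. Since $B$ is smooth, $i^*K_S$ is the constant sheaf. Verdier duality and Theorem \ref{contraction} give $\pi_!K_S\simeq i^!K_S\simeq\Ql[-2m]$. So
\begin{equation}\label{fibre}
H^j_c(F,K_S)=0\qquad\text{for }j\ne2m .
\end{equation}
Let $f=\dim F$, and choose a finite field over which everything is defined. The cone $C$ of the natural map $\Ql\to K_S$ has cohomology sheaves $\cH^0(K_S)/\Ql$ and $\cH^j(K_S)$ for $j>0$. So $C$ has weights $\le0$, and $H_c^{2f-1}(F,C)$ has weights $\le2f-1$. The group $H_c^{2f}(F,\Ql)$ is non-zero and pure of weight $2f$. It therefore injects into $H_c^{2f}(F,K_S)$, and $f=m$ by \eqref{fibre}.

Let $B^\circ=B\cap S_\reg$, a dense open subset of $B$. As $\pi$ is a retraction, $d\pi$ is onto at each $w\in B^\circ$. Its kernels $\Lambda_w\subset W_1$ form a vector bundle of rank $m$ over $B^\circ$. The fibre $\pi^{-1}(w)$, viewed in $W_1$, is a cone, so it is contained in $\Lambda_w$. Since it has dimension $m$, it equals $\Lambda_w$.

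Let $\Gamma\subset B\times\mathrm{Gr}_m(W_1)$ be the closure of the graph of $w\mapsto\Lambda_w$. If $(w,\Lambda)\in\Gamma$, then $\Lambda\subset\pi^{-1}(w)$ because $S$ is closed. By dimension, $\Lambda$ is an irreducible component of $\pi^{-1}(w)$. So the proper birational map $\Gamma\to B$ has finite fibres. As $B$ is smooth, it is an isomorphism by Zariski's main theorem. The bundle $(\Lambda_w)$ thus extends to a subbundle of $B\times W_1$. This subbundle and $S$ are irreducible closed subvarieties of $W$ which agree over $B^\circ$, so they are equal.
\end{proof}

\section{Smooth points of orbit closures}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $\cQ$ be a quiver of type $A$, $D$ or $E$, let $\bc'\preceq\bc$ and let $x\in\cO_{\bc'}$. The following conditions are equivalent.
\begin{itemize}
\item[(i)] $\overline{\cO}_\bc$ is smooth at $x$.
\item[(ii)] $\overline{\cO}_\bc$ is rationally smooth at $x$.
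\item[(iii)] The intersection cohomology stalk of $\overline{\cO}_\bc$ at $x$ is one-dimensional, that is, $\zeta^\bc_{\bc'}=v^{d(\bc')-d(\bc)}$.
\item[(iv)] $\chi(\bc'',\bc)=d(\bc)-d(\bc'')$ for all $\bc''$ with $\bc'\preceq\bc''\prec\bc$.
\end{itemize}
\end{theorem}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear. Condition (ii) says that $P^\bc_{\bc''}=1$ for $\bc'\preceq\bc''\preceq\bc$. So it is equivalent to (iv), by Proposition \ref{count} and descending induction on $\bc''$.

It remains to prove (iii)$\Rightarrow$(i). By Lemma \ref{slice}, we must show that a slice $S$ with $\mu(S,0)=1$, at a module $N$ with $r$ indecomposable summands, is smooth. We argue by induction on the pair $(\dim S,r)$, ordered lexicographically, for all dimension vectors at once. We may assume that $\dim S>0$, so that $r\ge2$.

If $w\in S$ is non-zero, then the slice of the same orbit closure at $N_w$ has smaller dimension than $S$, by Lemma \ref{slice} (iv). The induction hypothesis therefore gives:
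\begin{equation}\label{IH}
\text{$S$ is smooth at every $w\ne0$ such that $\mu(S,w)=1$.}
\end{equation}

Consider one of the two subspaces $W_0$ of Proposition \ref{bundle}, and let $B=S\cap W_0$. This is a slice at a module with $r-1$ summands, with $\mu(B,0)=1$ and $\dim B\le\dim S$. So $B$ is smooth by induction. Suppose that $B$ contains a point $w\neq0$. Then $\mu(S,w)=\mu(B,w)=1$, so $S$ is smooth at $w$ by \eqref{IH}. By Proposition \ref{bundle} (ii), $S$ is smooth.

We are left with the case where $B=\{0\}$ for both choices of $W_0$. Since $B$ is the projection of $S$ to $W_0$, we then have $S\subset W_{r1}=\Ext^1(N_r,N_1)$. For $w\in W_{r1}$, the module $N_w$ is the direct sum of the middle term of $w$ and of $N_2,\dots,N_{r-1}$. Thus $S$ is an irreducible closed union of strata of $\Ext^1(N_r,N_1)$, hence a slice at $N_1\oplus N_r$. By \eqref{IH} and Proposition \ref{two}, $S$ is a linear space.
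\end{proof}

\subsection{Consequences}
Taking $x=0$ gives back the theorem of \cite{CS}, because a cone which is smooth at its vertex is linear. It also shows that one coefficient $\zeta^\bc_{\bc'}$ suffices to test that condition.

\begin{cor}\label{fields}
Over any algebraically closed field, the singular locus of $\overline{\cO}_\bc$ is the union of the orbits $\cO_{\bc'}\subset\overline{\cO}_\bc$ such that $\zeta^\bc_{\bc'}\ne v^{d(\bc')-d(\bc)}$. Its irreducible components are the $\overline{\cO}_{\bc'}$ for which $\bc'\prec\bc$ is maximal subject to $\chi(\bc',\bc)\ne d(\bc)-d(\bc')$. Moreover, Theorem \ref{main} holds over $\mathbb{C}$, with rational coefficients and the classical topology.
\end{cor}

\begin{proof}
Conditions (iii) and (iv), written in terms of $\zeta$ and $\chi$, do not involve the field. Smoothness is preserved and reflected by extensions of algebraically closed fields, which settles positive characteristic. In characteristic zero, spread out $\be(\bc)$, $\be(\bc')$ and $\overline{\cO}_\bc$ over a localization of $\mathbb{Z}$. For almost all primes $p$, they reduce to the corresponding objects in characteristic $p$, and the dimension of the tangent space at $\be(\bc')$ is unchanged. So are the intersection cohomology stalks \cite[\S6.1]{BBD}.
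\end{proof}

\begin{cor}
Let $X$ be the closure of an orbit of a Borel subgroup of $GL_m$ in a product $\mathrm{Gr}_a(\F^m)\times\mathrm{Gr}_b(\F^m)$, or the closure of a $GL_a\times GL_b$-orbit in the flag variety of $GL_{a+b}$. Then $X$ is smooth at $x$ if and only if $\mu(X,x)=1$.
\end{cor}

\begin{proof}
Each pointed variety $(X,x)$ of this kind is smoothly equivalent to a pointed orbit closure for a quiver of type $D$, see \cite{BZ1} and \cite[\S2]{KR}. Both conditions are invariant under smooth equivalence.
\end{proof}

\subsection{Other quivers}
The singularity used below is among those found by Zwara \cite{Z2} for extended Dynkin quivers. We include the short verification.

\begin{theorem}\label{sharp}
A finite connected quiver is of type $A$, $D$ or $E$ if and only if all its orbit closures are smooth at each of their rationally smooth points.
\end{theorem}

\begin{proof}
One direction is Theorem \ref{main}. A connected quiver which is not of Dynkin type has a subquiver of extended Dynkin type, possibly a loop. Orbit closures for a subquiver are orbit closures for the whole quiver, so we may assume that $\cQ$ is of extended Dynkin type.

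The cone $x_0x_2=x_1^2$ is singular at $0$. It is rationally smooth, being the quotient of a plane by $\pm1$ or, in characteristic $2$, universally homeomorphic to a plane. We show that this singularity occurs.

Let $\cQ$ be an oriented cycle and $\bd=(2,\dots,2)$. Consider the open set where all arrows but one are invertible. Taking the product of the arrows identifies it with the product of a group and the space of $2\times2$ matrices. The modules for which this matrix is nilpotent and non-zero form an orbit. Its closure in the open set is the product of a group and the above cone.

Now let $\cQ$ be acyclic. Choose a source or sink at which the minimal positive imaginary root has coordinate $1$. Let $X$ be the simple module at this vertex, and let $Y$ be the indecomposable module given by the highest root of the complementary Dynkin quiver. These modules have trivial endomorphisms, no self-extensions and disjoint supports. The space $\Ext^1$ between them has dimension $2$ in one direction and $0$ in the other. So the modules filtered by $X$ and $Y$ form an extension-closed subcategory equivalent to the category of Kronecker modules \cite{Rin}.

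Let $P_0,P_1,\dots$ be its indecomposable preprojective objects, which correspond to the line bundles $\cO,\cO(1),\dots$ on $\PP^1$. The space $H=\Ext^1(P_4,P_0)=H^1(\PP^1,\cO(-4))$ has dimension $3$, and in monomial bases
\[
\eta_{P_3}=\begin{pmatrix}x_0&x_1\\x_1&x_2\end{pmatrix}.
\]
The middle term of $\eta\ne0$ is $P_2\oplus P_2$ or $P_1\oplus P_3$, according as this matrix has rank $2$ or $1$. For $N=P_0\oplus P_4$ we have $\Ext^1(N,N)=H$, and the proof of Lemma \ref{slice} applies unchanged. The slice at $N$ of the orbit closure of $P_1\oplus P_3$ is therefore the cone $x_0x_2=x_1^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} R. B\'edard and R. Schiffler, \emph{Rational smoothness of varieties of representations for quivers of type $A$}, Represent. Theory \textbf{7} (2003), 481--548.

\bibitem{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

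\bibitem{BZ1} G. Bobi\'nski and G. Zwara, \emph{Schubert varieties and representations of Dynkin quivers}, Colloq. Math. \textbf{94} (2002), 285--309.

\bibitem{BZ2} G. Bobi\'nski and G. Zwara, \emph{Tangent spaces of orbit closures for representations of Dynkin quivers of type $\mathbb{D}$}, arXiv:2108.11722.

\bibitem{Bon} K. Bongartz, \emph{Minimal singularities for representations of Dynkin quivers}, Comment. Math. Helv. \textbf{69} (1994), 575--611.

\bibitem{Bra} T. Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups \textbf{8} (2003), 209--216.

\bibitem{BM} T. Braden and R. MacPherson, \emph{From moment graphs to intersection cohomology}, Math. Ann. \textbf{321} (2001), 533--551.

\bibitem{Bri} M. Brion, \emph{Rational smoothness and fixed points of torus actions}, Transform. Groups \textbf{4} (1999), 127--156.

\bibitem{CS} P. Caldero and R. Schiffler, \emph{Rational smoothness of varieties of representations for quivers of Dynkin type}, Ann. Inst. Fourier \textbf{54} (2004), 295--315. The numbering used here is that of arXiv:math/0305149.

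\bibitem{Car} J. B. Carrell, \emph{The Bruhat graph of a Coxeter group, a conjecture of Deodhar, and rational smoothness of Schubert varieties}, Proc. Sympos. Pure Math. \textbf{56}, Part 1 (1994), 53--61.

\bibitem{CK} J. B. Carrell and J. Kuttler, \emph{Smooth points of $T$-stable varieties in $G/B$ and the Peterson map}, Invent. Math. \textbf{151} (2003), 353--379.

\bibitem{Deo} V. Deodhar, \emph{Local Poincar\'e duality and non-singularity of Schubert varieties}, Comm. Algebra \textbf{13} (1985), 1379--1388.

\bibitem{DW} H. Derksen and J. Weyman, \emph{Semi-invariants of quivers and saturation for Littlewood--Richardson coefficients}, J. Amer. Math. Soc. \textbf{13} (2000), 467--479.

\bibitem{KR} R. Kinser and J. Rajchgot, \emph{Type $D$ quiver representation varieties, double Grassmannians, and symmetric varieties}, Adv. Math. \textbf{376} (2021); arXiv:1901.10014.

\bibitem{Lus} G. Lusztig, \emph{Canonical bases arising from quantized enveloping algebras}, J. Amer. Math. Soc. \textbf{3} (1990), 447--498.

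\bibitem{McG} W. M. McGovern, \emph{Closures of $K$-orbits in the flag variety for $U(p,q)$}, J. Algebra \textbf{322} (2009), 2709--2712.

\bibitem{RZ} Ch. Riedtmann and G. Zwara, \emph{Orbit closures and rank schemes}, Comment. Math. Helv. \textbf{88} (2013), 55--84.

\bibitem{Rin} C. M. Ringel, \emph{Representations of $K$-species and bimodules}, J. Algebra \textbf{41} (1976), 269--302.

\bibitem{Sch} R. Schiffler, \emph{Projective rational smoothness of varieties of representations for quivers of type $A$}, Represent. Theory \textbf{7} (2003), 549--586.

\bibitem{Spr} T. A. Springer, \emph{A purity result for fixed point varieties in flag manifolds}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{31} (1984), 271--282.

\bibitem{WW} A. Woo and B. J. Wyser, \emph{Combinatorial results on $(1,2,1,2)$-avoiding $GL(p,\mathbb{C})\times GL(q,\mathbb{C})$-orbit closures on $GL(p+q,\mathbb{C})/B$}, arXiv:1403.0363.

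\bibitem{Z1} G. Zwara, \emph{Orbit closures for representations of Dynkin quivers are regular in codimension two}, J. Math. Soc. Japan \textbf{57} (2005), 859--880.

\bibitem{Z2} G. Zwara, \emph{Codimension two singularities for representations of extended Dynkin quivers}, arXiv:math/0603683.

\end{thebibliography}

\end{document}
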